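# The well-posed boundary conditions for flows on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which boundary conditions make a first-order system on a finite, possibly non-compact, metric graph well posed. No form is assumed for the boundary conditions. On $L^2$ we give a necessary and sufficient condition, valid for symmetric hyperbolic systems whose coefficients are merely measurable away from the vertices. On every $L^p$, $1\le p<\infty$, we list explicitly all boundary conditions that generate a positive flow, assuming for $p>1$ that no edge has identically zero inflow. For $p=1$ these are the non-local Kirchhoff conditions. For $p>1$ there is exactly one further family, of Feller–Wentzell type, subject to a sharp scaling condition on its Lévy measures.

## 1. Introduction

### 1.1 The problem

Let $\Gamma$ be a finite disjoint union of compact intervals and closed half-lines, called edges. Put $X=L^p(\Gamma)$ and $W=W^{1,p}(\Gamma)$, with no conditions at the endpoints, and let $1/p+1/p'=1$. We consider two classes of operators $D:W\to X$.

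**(T) Transport, $1\le p<\infty$.** Functions are scalar and $D=-d/ds$. Edges $1,\dots,d$ are of the form $[0,\ell_j]$ or $[0,\infty)$, with initial points $o_j$. The other edges are copies of $(-\infty,0]$. The inflow trace is $\gamma f=(f(o_j))_{j\le d}$.

**(S) Symmetric hyperbolic systems, $p=2$.** Functions are vector-valued and $D=c(s)\,d/ds$, where $c=H^{-1}J$. The matrix $J$ is Hermitian, invertible and constant on each edge. The matrix $H(s)$ is measurable, bounded and uniformly positive definite, and has bounded variation near each endpoint. We use the inner product $\int g^*Hf$. Diagonalizing the boundary form gives
$$\langle Df,g\rangle+\langle f,Dg\rangle=\langle\gamma f,\gamma g\rangle-\langle\gamma'f,\gamma'g\rangle, \tag{1}$$
where $\gamma f\in\mathbb C^d$ and $(\gamma f,\gamma'f)$ is an invertible linear function of the vector $f_\partial$ of endpoint values.

For $p=2$, (T) is a special case of (S). Every operator considered by Engel and Kramar Fijavž [EKF] reduces to (T) by a similarity and a bounded perturbation [EKF, §2.2]. For diagonal velocity matrices the reduction is a change of variables and preserves positivity.

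In both classes, $A=D|_{\ker\gamma}$ generates a contraction semigroup $S(t)$. For $\operatorname{Re}\lambda>0$, let $L_\lambda u$ be the solution of $Df=\lambda f$, $\gamma f=u$. In (T) it equals $u_je^{-\lambda s}$ on edge $j\le d$ and vanishes elsewhere.

The problem is to find all restrictions $G\subset D$ that generate a $C_0$-semigroup. Each has domain $\ker\Phi$ for a bounded operator $\Phi:W\to\mathbb C^d$ (see §2). Its *characteristic matrix* is
$$\Delta(\lambda)=\Phi L_\lambda .$$

### 1.2 Previous results

For conditions on endpoint values and smoothly diagonalizable coefficients, generation is equivalent to a determinant condition. This is due to Jacob, Morris and Zwart [JMZ] on an interval, and to Jacob and Wegner [JW] on a half-line.

Engel and Kramar Fijavž [EKF] allow $\Phi$ to be a matrix of finite measures. They prove generation if the atoms at the inflow points form an invertible matrix. They prove the converse when $\Phi$ consists of endpoint evaluations plus an $L^p$-bounded term. Barbieri and Engel [BE] give general sufficient conditions for positive boundary perturbations.

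An atom is not necessary in general, as the Abel kernels of Burns, Herdman and Stech [BHS] show for delay equations. In Hilbert space, Muckenhoupt weights enter through Pavlov's work on exponential bases [Pa]. Gubreev and Latushkin [GL] use matrix Muckenhoupt weights to obtain generation criteria for finite-rank resolvent perturbations of generators with *empty spectrum*.

### 1.3 Results

**Theorem A.** *In setting (S), let $\Phi:W\to\mathbb C^d$ be any bounded operator. Then $G=D|_{\ker\Phi}$ generates a $C_0$-semigroup if and only if the following two conditions hold for some $\omega>0$.*

*(A1) $\Delta(\lambda)$ is invertible for $\operatorname{Re}\lambda\ge\omega$, and $\Delta(\lambda)^{-1}\Phi R(\lambda,A)$ is uniformly bounded there.*

*(A2) The weight $w(\tau)=\Delta(\omega+i\tau)\Delta(\omega+i\tau)^*$ satisfies*
$$\sup_I\big\|\langle w^{-1}\rangle_I^{1/2}\langle w\rangle_I^{1/2}\big\|<\infty,$$
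*where $\langle\cdot\rangle_I$ is the mean over a bounded interval $I\subset\mathbb R$.*

For pure transport on a compact graph this belongs to the theory of [GL]. The new point is that no realization with empty spectrum is needed. This admits half-lines, where no such realization exists, and rough coupled coefficients. It also removes the smooth diagonalizability hypothesis from [JMZ].

**Corollary.** *In setting (S), let $\Phi f=Vf_\partial$, where $V$ is a matrix with $d$ rows. Let $Z$ be the direct sum of the negative spectral subspaces of $c$ at left endpoints and the positive ones at right endpoints, taking one-sided limits of $c$. Then $G$ is a generator if and only if $V|_Z$ is invertible.*

Our main result concerns positive flows in setting (T). Call a positive Radon measure on $\Gamma$ *tame* if its masses on consecutive unit intervals form an $\ell^{p'}$-sequence. On a compact graph this means that it is finite. We write $\mu f=\int f\,d\mu$, and fix $\ell>0$ smaller than all edge lengths.

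A **Kirchhoff–Wentzell condition** is specified by a partition $\{1,\dots,d\}=E_0\cup E_1\cup\dots\cup E_r$, where $r\ge0$ and only $E_0$ may be empty. It requires
$$f(o_j)=\mu_jf\qquad(j\in E_0), \tag{K}$$
and, for each $a=1,\dots,r$, the existence of a number $z_a=z_a(f)$ such that
$$f(o_j)=v_jz_a\quad(j\in E_a),\qquad
\sum_{j\in E_a}\int_{(0,\ell]}\big(f_j(0)-f_j(s)\big)\,\pi_j(ds)+\kappa_az_a=\rho_af. \tag{W}$$
Here $v_j>0$ and $\kappa_a\ge0$. The measures $\mu_j,\rho_a$ are tame, and $\mu_j(\{o_i\})=0$ for $i,j\in E_0$. The $\pi_j$ are positive measures whose tails
$$N_a(t)=\sum_{j\in E_a}\pi_j((t,\ell])$$
are finite for $t>0$, unbounded as $t\to0$, and satisfy
$$N_a(s)\le C_0\,(t/s)^{\beta}N_a(t)\quad(0<s\le t\le t_0)\qquad\text{for some }\beta<1/p'\text{ and }C_0,t_0>0. \tag{I}$$
Condition (I) gives $N_a\in L^{p'}$, so the integrals in (W) are bounded functionals on $W$. For $p=1$ it forces $r=0$.

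**Theorem B.** *In setting (T), let $G$ be any restriction of $D$. If $p>1$, assume that no functional $f\mapsto f(o_j)$ vanishes identically on $\operatorname{dom}G$. The following are equivalent.*

*(a) $G$ generates a positive $C_0$-semigroup on $L^p(\Gamma)$.*

*(b) For large real $\lambda$, the resolvent $R(\lambda,G)$ exists, is positive, and has norm $O(1/\lambda)$.*

*(c) The domain of $G$ is given by a Kirchhoff–Wentzell condition.*

*The implication (c)$\Rightarrow$(a) holds without the extra assumption.*

The extra assumption holds for every irreducible flow. Theorem B shows that on compact graphs the sufficient condition of [EKF] captures every positive flow on $L^1$, and that this fails for every $p>1$. It also shows that the first Hille–Yosida estimate implies all the others. To my knowledge, Theorem B is new even for a single edge when $p>1$.

For $p\ne2$ we do not classify non-positive flows. Section 7 shows that this problem contains the description of all compactly supported convolution operators on $L^p(\mathbb R)$.

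## 2. Preliminaries

In (T), $S(t)$ is the shift with zero inflow. In (S), identity (1) gives $A^*=-D|_{\ker\gamma'}$. Both $A$ and $A^*$ are dissipative, so $A$ generates a contraction semigroup.

We use Greiner's decomposition [Gr]:
$$f=R(\lambda,A)(\lambda-D)f+L_\lambda\gamma f\qquad(f\in W,\ \operatorname{Re}\lambda>0). \tag{2}$$
If $G\subset D$ and $\lambda$ is in its resolvent set, put
$$k_\lambda=\gamma R(\lambda,G),\qquad \Phi_\lambda=\gamma-k_\lambda(\lambda-D).$$
Then $f-R(\lambda,G)(\lambda-D)f=L_\lambda\Phi_\lambda f$, so $\operatorname{dom}G=\ker\Phi_\lambda$.

Conversely, let $G=D|_{\ker\Phi}$. By (2), $\lambda$ is in the resolvent set exactly when $\Delta(\lambda)$ is invertible. In that case
$$R(\lambda,G)=R(\lambda,A)+L_\lambda k_\lambda,\qquad k_\lambda=-\Delta(\lambda)^{-1}\Phi R(\lambda,A),\qquad \Phi_\lambda=\Delta(\lambda)^{-1}\Phi. \tag{3}$$

For $u\in C_c^\infty(\mathbb R;\mathbb C^d)$, the function
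$$x_u(t)=L_1u(t)+\int_{-\infty}^tS(t-s)L_1\big(u(s)-u'(s)\big)\,ds$$
is bounded and continuous in $W$, and solves $\dot x=Dx$, $\gamma x=u$. Writing hats for Laplace transforms, we have
$$\|x_u(t)\|^p\le\int_{-\infty}^t|u|^p,\qquad \hat x_u(\lambda)=L_\lambda\hat u(\lambda). \tag{4}$$
The inequality is immediate in (T), with the $\ell^p$-norm on $\mathbb C^d$, and follows from (1) in (S). By density, $x_u$ is defined and continuous in $X$ for every $u\in L^p_\omega:=L^p(\mathbb R_+,e^{-p\omega t}dt)$, $\omega>0$.

**Lemma 1.** *Suppose that $R(\lambda,G)$ exists for large real $\lambda$, and that $k_\lambda g=\widehat{\mathcal Ug}(\lambda)$ for a bounded operator $\mathcal U:X\to L^p_\omega$. Then $G$ generates a $C_0$-semigroup.*

*Proof.* The family $T(t)g=S(t)g+x_{\mathcal Ug}(t)$ is strongly continuous and exponentially bounded. By (3) and (4), its Laplace transform is $R(\lambda,G)$. A family with these properties is a semigroup with generator $G$ [ABHN, Theorem 3.1.7]. ∎

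## 3. Proof of Theorem A

### 3.1 Two estimates

We begin with a sideways energy estimate of the kind used in stabilization theory (compare [Sc]). Let $f=L_\lambda u$, so that $f'=\lambda c^{-1}f$. If $B$ has bounded variation and both $B$ and $Bc^{-1}$ are Hermitian, then
$$d(f^*Bf)=2\operatorname{Re}\lambda\; f^*Bc^{-1}f\,ds+f^*(dB)f. \tag{5}$$
Take $B=H$ on an open interval $I_0$ adjacent to an endpoint. Choose $I_0$ so short that the variation of $H$ there is less than half its lower bound. Integrating (5) and absorbing the last term gives
$$\sup_{I_0}|f|^2\le C\big(|f(s_0)|^2+\operatorname{Re}\lambda\,\|f\|^2\big)\qquad(s_0\in I_0).$$
Average over $s_0$, and do this at every endpoint. We obtain
$$|u|^2+\sup_{I_0}|L_\lambda u|^2\le C(1+\operatorname{Re}\lambda)\|L_\lambda u\|^2. \tag{6}$$

Next, (1) gives $\frac d{dt}\|S(t)^*g\|^2=-|\gamma S(t)^*g|^2$ for $g\in\operatorname{dom}A^*$. On the line $\lambda=\omega+i\tau$, Plancherel's theorem and density therefore give
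$$\int_{\mathbb R}\Big(\|R(\bar\lambda,A^*)g\|^2+|\gamma R(\bar\lambda,A^*)g|^2\Big)d\tau\le C\|g\|^2\qquad(g\in X). \tag{7}$$
Below, $\|\cdot\|_2$ is the $L^2$-norm on this line, and $P_+$ is the Riesz projection onto $H^2(\operatorname{Re}\lambda>\omega)$.

### 3.2 Sufficiency

Treil and Volberg [TV] proved that the Riesz projection is bounded on a matrix-weighted $L^2$-space exactly when the weight satisfies (A2). The condition is symmetric in $w$ and $w^{-1}$. Hence
$$\|\Delta^{-1}P_+F\|_2\le C\|\Delta^{-1}F\|_2\qquad(F\in L^2). \tag{8}$$

Let $g$ be smooth and compactly supported in the interior of $\Gamma$. Put
$$y=R(\bar\lambda,A^*)g,\qquad F=\Phi R(\lambda,A)g+\Phi y.$$
The functions $\Phi S(t)g$ and $\Phi S(t)^*g$ are bounded. So the first term of $F$ lies in $H^2$ and the second in its orthogonal complement. Thus $\Delta^{-1}P_+F=-k_\lambda g$.

Since $(\lambda-D)y=2\omega y-g$, formula (2) gives
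$$R(\lambda,A)g+y=2\omega R(\lambda,A)y+L_\lambda\gamma y .$$
Therefore $\Delta^{-1}F=\gamma y-2\omega k_\lambda y$. By (A1), (7) and (8),
$$\|k_\lambda g\|_2\le C\|g\|. \tag{9}$$
By (A1), $k_\lambda g$ is also bounded and holomorphic in the half-plane, so it belongs to $H^2$. The Paley–Wiener theorem and density provide the operator $\mathcal U$ of Lemma 1.

### 3.3 Necessity

Let $\omega>0$ exceed the growth bound of $G$. Apply (6) to $L_\lambda k_\lambda=R(\lambda,G)-R(\lambda,A)$. The first Hille–Yosida estimate then gives (A1), and Plancherel's theorem gives (9).

Let $u\in C_c^\infty(-\infty,0)$ and $g=x_u(0)$. Then $x_u(t)=S(t)g$ for $t\ge0$, so (4) gives
$$P_+(\Delta\hat u)=\Phi R(\lambda,A)g,\qquad \|g\|\le C\|\hat u\|_2.$$
If instead $u\in C_c^\infty(0,\infty)$, then $P_+(\Delta\hat u)=\Delta\hat u$. Together with (9), this proves
$$\|\Delta^{-1}P_+\Delta v\|_2\le C\|v\|_2 \tag{10}$$
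for the dense set of $v=\hat u$ with $u\in C_c^\infty(\mathbb R\setminus\{0\})$.

By (1), $L_\lambda^*=\gamma R(\bar\lambda,A^*)$. By (2),
$$\Delta(\lambda)=\Delta(1)+(1-\lambda)\Phi R(1,A)L_\lambda .$$
Since $\Phi R(1,A)$ has finite rank, (7) shows that $\Delta(\lambda)/\lambda$ is square integrable on the line. Consequently $v\mapsto P_+\Delta v$ is continuous from $L^2(\mathbb R)$ to $L^2(I)$ for each bounded interval $I$. Indeed, $\Delta$ is bounded on $3I$, and Cauchy–Schwarz applies outside $3I$. So (10), with the left norm taken over $I$, holds for all $v\in L^2(I)$ with the same constant.

Let $\tau_I$ be the centre of $I$. For $F\in L^2(I)$,
$$(\tau-\tau_I)P_+F-P_+\big((\tau-\tau_I)F\big)=\frac1{2\pi i}\int_IF.$$
Applying (10) to $v$ and to $(\tau-\tau_I)v$ gives
$$\Big\|\Delta^{-1}\int_I\Delta v\Big\|_{L^2(I)}\le C|I|\,\|v\|_2 .$$
For $v=1_I\Delta^*\langle w\rangle_I^{-1/2}\xi$, this reads $|\langle w^{-1}\rangle_I^{1/2}\langle w\rangle_I^{1/2}\xi|\le C|\xi|$, which is (A2). ∎

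### 3.4 Proof of the Corollary

Let $f=L_\lambda u$ with $\operatorname{Re}\lambda\ge1$. By (1), $2\operatorname{Re}\lambda\|f\|^2\le|u|^2$. By (6), $|f|\le C|u|$ near the endpoints.

Near a left endpoint $0$, take $B=H\Pi_+$ in (5), where $\Pi_+(s)$ is the spectral projection of $c(s)$ for its positive eigenvalues. The spectrum of $c$ stays away from zero, so $B$ is a Lipschitz function of $H$ and has bounded variation. Both $B$ and $Bc^{-1}$ are nonnegative. Integrating (5) from $0$ to $s$ and averaging over $s\in(0,\delta)$ gives
$$|\Pi_+(0)f(0)|^2\le C\Big(\frac1{\delta\operatorname{Re}\lambda}+\operatorname{Var}_{(0,\delta)}B\Big)|u|^2 .$$
Right endpoints are symmetric. Hence $\operatorname{dist}(f_\partial,Z)=o(|u|)$, uniformly as $\operatorname{Re}\lambda\to\infty$.

The boundary form is positive definite on $Z$ and negative definite on the complementary spectral subspace. So $\gamma|_Z$ is invertible, and $\Delta(\lambda)\to V(\gamma|_Z)^{-1}$ uniformly.

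If $V|_Z$ is invertible, then $\Delta$ and $\Delta^{-1}$ are bounded on a half-plane. So is $\Phi R(\lambda,A)$, by (1). Thus (A1) and (A2) hold.

Conversely, let $G$ be a generator and let $b$ be a vector of endpoint values. For large real $\lambda$, choose $f\in W$ with $f_\partial=b$, $\|f\|=O(\lambda^{-1/2})$ and $\|f'\|=O(\lambda^{1/2})$. Then
$$L_\lambda\Delta(\lambda)^{-1}Vb=f-R(\lambda,G)(\lambda-D)f=O(\lambda^{-1/2}).$$
By (6), $\Delta(\lambda)^{-1}Vb$ is bounded. The matrix $V$ is onto because $\Delta(\lambda)$ is invertible. So $\Delta(\lambda)^{-1}$ is bounded, and the limit of $\Delta(\lambda)$ is invertible. ∎

## 4. Two estimates for subordinators

This section contains the analytic core of Theorem B. Let $1<p<\infty$. Let $\pi$ be a measure on $(0,\ell]$ whose tail $N(t)=\pi((t,\ell])$ is finite, unbounded and satisfies (I). In particular $0<\beta<1$.

Let $\sigma_\tau$ be the driftless subordinator with Lévy measure $\pi$ [Be, Chapter III], and let $\eta_\tau$ be its law. Thus
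$$\hat\eta_\tau(\lambda)=e^{-\tau\phi(\lambda)},\qquad \phi(\lambda)=\int(1-e^{-\lambda s})\,\pi(ds).$$

We need a concentration bound with exponent greater than $p'$. The Kolmogorov–Rogozin inequality gives only the exponent $1/2$. Density estimates such as those of [GLT] assume a lower scaling condition, which is not available here.

**Lemma 2.** *For every $0<\alpha<1/\beta$ there is a constant $C$ such that*
$$\sup_x\eta_\tau([x,x+\delta])\le C\big(1+\tau N(\delta)\big)^{-\alpha}\qquad(0<\tau\le1,\ \delta>0).$$

*Proof.* Fix $\varepsilon>0$ with $\alpha\beta<1-\varepsilon$. Let $M\ge\max(2,1/\varepsilon)$ be a large number, chosen below, and put
$$\Lambda=2C_0M^\beta,\qquad K=2\max\big(M^2,N(t_0/M)\big).$$
Set $a_0=\delta$. As long as $\tau N(a_i)\ge K$, define
$$b_i=\inf\{t:N(t)\le N(a_i)/2\},\qquad a_{i+1}=Mb_i .$$
The choice of $K$ gives $a_{i+1}\le t_0$ and $\tau\pi((a_i,b_i])\ge M^2$. By (I),
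$$N(a_i)\le2N(b_i-)\le\Lambda N(a_{i+1}).$$
The construction stops at some $n\ge0$, and then $\tau N(\delta)\le K\Lambda^n$.

The intervals $(a_i,b_i]$ are disjoint. Splitting the Lévy measure, we can therefore write, in law,
$$\sigma_\tau=Y_0+\dots+Y_{n-1}+Y'$$
with independent summands. Here $Y_i$ is a centred compound Poisson variable whose jumps lie in $(a_i,b_i]$ and whose number of jumps has mean $M^2$.

Since $e^\xi-1-\xi\le\xi^2$ for $|\xi|\le1$,
$$\mathbb E\,e^{|Y_i|/(\varepsilon a_{i+1})}\le2e^{1/\varepsilon^2}.$$
Given the infinite sequence of jump sizes, at most one of its partial sums lies in a prescribed interval of length $a_i$. Each value of the Poisson variable has probability at most $C/M$. So $Y_i$ lies in any such interval with probability at most $C/M$, and
$$\sup_y\mathbb E\,e^{-|y-Y_i|/(2a_i)}\le C/M .$$

Now $|y|/a_{i+1}\le|y-Y_i|/(2a_i)+|Y_i|/a_{i+1}$. Hölder's inequality, with exponents $1/(1-\varepsilon)$ and $1/\varepsilon$, yields
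$$\mathbb E\,e^{-|y-Y_i|/a_i}\le C_\varepsilon M^{\varepsilon-1}e^{-|y|/a_{i+1}}\qquad(y\in\mathbb R),$$
where $C_\varepsilon$ depends only on $\varepsilon$. Choose $M$ so that $C_\varepsilon M^{\varepsilon-1}\le\Lambda^{-\alpha}$. Integrating out $Y_0,\dots,Y_{n-1}$ in turn gives
$$\mathbb E\,e^{-|x-\sigma_\tau|/\delta}\le\Lambda^{-\alpha n}\le(K+1)^\alpha\big(1+\tau N(\delta)\big)^{-\alpha}.\qquad∎$$

For $g\in L^p(0,\ell)$, extended by zero, put
$$\mathcal Hg(t)=1_{t>0}\int g(x-t)\,\pi(dx),\qquad U^1=\int_0^1\eta_\tau\,d\tau .$$

**Proposition 3.** $\ \|U^1*\mathcal Hg\|_{L^p(\mathbb R_+)}\le C\|g\|_p$.

*Proof.* We may assume $g\ge0$. By (I), $\int_0^tN\le CtN(t)$, so $\phi(1/t)$ is comparable to $N(t)$ for $t\le t_0$. Markov's inequality gives
$$\eta_\tau((t,\infty))\le C\tau N(t),\qquad U^1([0,t])\le\frac e{\phi(1/t)}\le\frac C{N(t)}. \tag{11}$$

Put $x_n=\inf\{t:N(t)\le2^n\}$ for $n\ge n_0$, where $n_0$ is so large that $x_{n_0}\le t_0$. Then $x_n\downarrow0$ and
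$$N(x_n)\le2^n\le N(x_n-)\le C_0N(x_n).$$
Set $x_{n_0-1}=\infty$. For $n\ge n_0-1$, let
$$I_n=(x_{n+1},x_n],\qquad g_n=g1_{I_n},\qquad u_n=U^1*\mathcal Hg_n.$$
By Young's inequality for sequences, it suffices to find $\varepsilon>0$ such that
$$\|u_n\|_{L^p(I_k)}\le C2^{-\varepsilon|n-k|}\|g_n\|_p. \tag{12}$$

Let $\pi^{(n)}$ be the restriction of $\pi$ to $(x_{n+1},\ell]$. Its mass is at most $2^{n+1}$, and $\mathcal Hg_n\le\pi^{(n)}*\check g_n$, where $\check g(t)=g(-t)$.

If $k\ge n$, then (11) gives
$$\|u_n\|_{L^p(I_k)}\le U^1([0,x_k])\,2^{n+1}\|g_n\|_p\le C2^{n-k}\|g_n\|_p .$$
For $k=n_0-1$ we use here that $U^1$ has mass one.

Now let $k<n$. Let $m_\tau$ be the restriction of $\eta_\tau*\pi^{(n)}$ to $(x_{k+1},\infty)$. On $I_k$ we have $u_n\le\int_0^1m_\tau*\check g_n\,d\tau$. By (11) and (I),
$$\|m_\tau\|\le2^{n+1}\eta_\tau\big((x_{k+1}/2,\infty)\big)+N(x_{k+1}/2)\le C2^k(1+2^n\tau).$$
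Also $\|m_\tau\|\le2^{n+1}$. So for every $\theta\in(0,1)$,
$$\|m_\tau\|\le C2^n\,2^{-\theta(n-k)}(1+2^n\tau)^\theta .$$

Choose $\alpha\in(p',1/\beta)$. By Lemma 2, every interval of length $x_n$ has $m_\tau$-measure at most $C2^n(1+2^n\tau)^{-\alpha}$. Since $g_n$ is supported in such an interval, Hölder's inequality gives
$$\|m_\tau*\check g_n\|_p\le\|m_\tau\|^{1/p}\Big(\sup_{|I|=x_n}m_\tau(I)\Big)^{1/p'}\|g_n\|_p
\le C2^{-\theta(n-k)/p}\,2^n(1+2^n\tau)^{\theta/p-\alpha/p'}\|g_n\|_p .$$
Choose $\theta$ so small that $\alpha/p'-\theta/p>1$. Integration in $\tau$ proves (12). ∎

## 5. Theorem B: (c) implies (a)

We now work in setting (T).

**Lemma 4.** *(i) Let $O\subset\{o_1,\dots,o_d\}$. Every positive linear functional on $\{f\in W:f|_O=0\}$ is bounded and is given by a Radon measure on $\Gamma\setminus O$. For $O=\emptyset$, these measures are exactly the tame ones.*

*(ii) If $\nu$ is tame, then $g\mapsto\nu S(\cdot)g$ is bounded from $X$ to $L^p_\omega$ for every $\omega>0$. Its Laplace transform is $\nu R(\lambda,A)g$.*

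*Proof.* (i) If the functional were unbounded, there would be $f_n\ge0$ of norm at most one on which it exceeds $2^n$. Its value on $\sum2^{-n}f_n$ would then be infinite.

On compactly supported functions the functional is a Radon measure. For $f\ge0$, the compactly supported functions $(f-\varepsilon)^+$ increase to $f$ and converge to it in $W$. So the representation holds for all $f$.

The suprema of $f\in W$ on consecutive unit intervals form an $\ell^p$-sequence. Conversely, every such sequence is dominated by the values of a sum of bump functions in $W$. This gives the last assertion.

(ii) Minkowski's and Hölder's inequalities give
$$\|\nu S(\cdot)g\|_{L^p(0,1)}\le\int\|g\|_{L^p(x-1,x)}\,\nu(dx)\le C\|g\|_p.$$
Apply this to $S(n)g$ and sum over $n$. The Laplace transform follows from Fubini's theorem. ∎

Let $G$ be given by (K) and (W), and put
$$\phi_a(\lambda)=\kappa_a+\sum_{j\in E_a}v_j\int(1-e^{-\lambda s})\,\pi_j(ds).$$
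Section 4 applies to $\pi=\sum_{j\in E_a}v_j\pi_j$. The function $1/\phi_a$ is the Laplace transform of
$$U_a=\int_0^\infty e^{-\kappa_a\tau}\eta_\tau\,d\tau\le U^1*\sum_{n\ge0}\eta_n .$$
The measure $\sum\eta_n$ has a finite Laplace transform at each $\omega>0$. By Proposition 3, $g\mapsto U_a*(\pi_jS(\cdot)g)$ is therefore bounded from $X$ to $L^p_\omega$. Here $\pi_j$ is regarded as a measure on edge $j$.

The solutions of $(\lambda-D)f=g$ are $f=R(\lambda,A)g+L_\lambda u$. The first part of (W) says that $u=Vy$, where $y=((u_j)_{j\in E_0},(z_a)_{a\le r})$ and $V$ is a nonnegative matrix. The remaining conditions read
$$u_j=\mu_jR(\lambda,A)g+\mu_jL_\lambda Vy\qquad(j\in E_0),$$
$$z_a=\frac1{\phi_a(\lambda)}\Big(\sum_{j\in E_a}\pi_jR(\lambda,A)g+\rho_aR(\lambda,A)g+\rho_aL_\lambda Vy\Big).$$
This system has the form $y=\widehat{\mathcal Fg}(\lambda)+\hat{\mathcal K}(\lambda)y$. The operator $\mathcal F:X\to L^p_\omega$ is positive and bounded, and $\mathcal K$ is a matrix of positive measures on $[0,\infty)$.

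As $\lambda\to\infty$, the rows of $\hat{\mathcal K}(\lambda)$ indexed by $a$ tend to zero, because $\phi_a(\lambda)\to\infty$. The $E_0\times E_0$ block also tends to zero, because $\mu_j(\{o_i\})=0$. Thus $\hat{\mathcal K}(\lambda)$ tends to a nilpotent matrix, and $\hat{\mathcal K}(\omega)$ has spectral radius less than one for large $\omega$.

The system is then uniquely solvable for $\lambda>\omega$, and Lemma 1 applies with
$$\mathcal Ug=V\sum_{n\ge0}\mathcal K^{*n}*\mathcal Fg.$$
This operator is positive, so the semigroup is positive. ∎

## 6. Theorem B: (b) implies (c)

The implication (a)$\Rightarrow$(b) is standard, so this section completes the proof. The limits in Steps 1 and 3 adapt ideas of Ray [Ra], Feller [Fe] and Wentzell [We] from the theory of Markov processes.

Let (b) hold for $\lambda\ge\lambda_0>0$, and take $\Phi=\Phi_{\lambda_0}$. Then $k_\lambda\ge0$ and $R(\lambda,G)\ge R(\lambda,A)$. Since $\|L_\lambda u\|$ is comparable to $\lambda^{-1/p}|u|$, formula (3) gives
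$$\|k_\lambda\|\le C\lambda^{-1/p'}. \tag{13}$$
We will also use the following fact twice: if $A'\subset D$ is a generator, then $R(\lambda,A')g\to0$ in $W$ as $\lambda\to\infty$. Indeed, $DR(\lambda,A')g=\lambda R(\lambda,A')g-g\to0$.

### Step 1. The limit of the boundary resolvent

We have
$$\Delta(\lambda)^{-1}=\Phi_\lambda L_{\lambda_0}=I-(\lambda-\lambda_0)k_\lambda L_{\lambda_0},\qquad
(\lambda-\lambda_0)k_\lambda R(\lambda_0,G)=k_{\lambda_0}-k_\lambda\le k_{\lambda_0}.$$
We claim that $\Delta(\lambda)^{-1}$ is bounded.

If $p>1$, fix $g_0\in X$ with $g_0>0$ almost everywhere, and put $h=R(\lambda_0,G)g_0$ and $v=\gamma h$. By the extra assumption, each component of $k_{\lambda_0}$ is a nonzero positive functional, so all $v_j>0$. Since $L_{\lambda_0}v\le h$, we get $(\lambda-\lambda_0)k_\lambda L_{\lambda_0}v\le v$. This bounds the nonnegative matrix $(\lambda-\lambda_0)k_\lambda L_{\lambda_0}$.

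If $p=1$, let $g_n$ be probability densities concentrating at $o_j$. Then $R(\lambda_0,A)g_n\to L_{\lambda_0}e_j$ in $X$, so $|(\lambda-\lambda_0)k_\lambda L_{\lambda_0}e_j|\le\|k_{\lambda_0}\|$. This proves the claim.

Pass to a sequence $\lambda\to\infty$ along which $\Delta(\lambda)^{-1}\to M$. By (3), $k_\lambda g\to0$ for every $g\in X$. Hence, for $f\in W$,
$$\lambda k_\lambda f=\gamma f-\Phi_\lambda f+k_\lambda Df\longrightarrow Pf:=\gamma f-M\Phi f .$$
The components $P_j$ are positive, so they are tame measures by Lemma 4. Moreover,
$$\operatorname{dom}G\subset Y:=\ker(\gamma-P).$$
Write $P=P_0\gamma+m$, where $P_0$ is a nonnegative matrix and the measures $m_j$ charge none of the points $o_i$.

By (2) and (3),
$$\lambda R(\lambda,G)f-f=R(\lambda,A)Df+L_\lambda(\lambda k_\lambda f-\gamma f).$$
So for every tame measure $\nu$,
$$\nu\big(\lambda R(\lambda,G)f\big)\longrightarrow\nu f+\sum_j\nu(\{o_j\})\,(Pf-\gamma f)_j. \tag{14}$$
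Take $\nu=P_i$. The left side then equals $(\lambda k_\lambda f)_i$, which tends to $P_if$. Hence $P_0(P-\gamma)=0$, that is,
$$P_0^2=P_0,\qquad P_0m=0. \tag{15}$$

If $p=1$, then $L_\lambda$ is uniformly bounded as a map into $W$. So $\Delta(\lambda)$ is bounded and $M$ is invertible. Then $\gamma-P=M\Phi$ is surjective with kernel $\operatorname{dom}G$, and $P_0(P-\gamma)=0$ forces $P_0=0$. This is (c) with $r=0$. From now on $p>1$.

### Step 2. The partition

Let $\Sigma$ index the nonzero columns of $P_0$. By (15), $m_j=0$ for $j\in\Sigma$. Since $v=Ph$, the matrix
$$Q=\big(v_i^{-1}(P_0)_{ij}v_j\big)_{i,j\in\Sigma}$$
is stochastic. By (15), it is idempotent and has no zero column.

The sum of the rows of $Q$ is a strictly positive invariant vector. So $\Sigma$ splits into closed irreducible classes $\Sigma_1,\dots,\Sigma_r$. Each column of $Q$ is fixed by $Q$, hence constant on each class. Thus $P_i=v_i\zeta_a$ for $i\in\Sigma_a$, where $\zeta_af$ is a convex combination of the numbers $f(o_j)/v_j$, $j\in\Sigma_a$. Since $P_0^2=P_0$, every component of $P_0\gamma$ is a nonnegative combination of the $\zeta_a$.

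Put
$$E_a=\{j:P_j=v_j\zeta_a\},\qquad O_a=\{o_j:j\in E_a\},$$
and let $E_0$ consist of the remaining indices. For $j\in E_0$, put $\mu_j=P_j$. This measure charges no $o_i$ with $i\in E_0$. It is also not concentrated on any single $O_a$. Otherwise it would be a multiple of $\zeta_a$, and testing on $h$ would give $j\in E_a$.

The space $Y$ is now described by (K) and the first part of (W), with $z_a=\zeta_af$. Let $A_1$ be the restriction of $D$ to
$$\{f\in Y:z_1=\dots=z_r=0\}=\{f\in W:\gamma f=mf\}.$$
By §5 with $r=0$, $A_1$ is a generator.

### Step 3. The Wentzell conditions

Fix $a\in\{1,\dots,r\}$ and define on $Y$
$$\psi_\lambda f=z_a\big(R(\lambda,G)(\lambda-D)f\big)-z_a(f).$$
These functionals vanish on $\operatorname{dom}G$, so they lie in a fixed finite-dimensional space. They are nonzero, since $\psi_\lambda$ takes the value $-1$ on $h-R(\lambda,A_1)(\lambda-D)h$. Along a subsequence, $\psi_\lambda/\|\psi_\lambda\|\to\Psi\ne0$, and $\Psi$ vanishes on $\operatorname{dom}G$.

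For $g\in X$,
$$z_a(R(\lambda,G)g)=\psi_\lambda R(\lambda,A_1)g=o(\|\psi_\lambda\|).$$
Taking $g=Df$ gives
$$\Psi f=\lim\frac{\lambda z_a(R(\lambda,G)f)-z_a(f)}{\|\psi_\lambda\|}.$$
Thus $\Psi$ is real, and it is positive on $Y_a=\{f\in Y:z_a(f)=0\}$.

We claim that every real $f$ in $W_a=\{f\in W:f|_{O_a}=0\}$ is majorized by an element of $Y_a$. First add nonnegative bump functions to $|f|$ so that the first part of (W) holds, with $z_a=0$. Next take $\theta\in W$ that vanishes at the points $o_j$ with $j\in E_0\cup E_a$, is strictly positive elsewhere, and equals $v_j$ at the other $o_j$. By Step 2, $\mu_j\theta>0$ for $j\in E_0$. Adding a large multiple of $\theta$, we obtain $f_1\ge f$ with
$$b_j:=\mu_jf_1-f_1(o_j)\ge0\qquad(j\in E_0).$$
For large $\lambda$, the nonnegative matrix $B=(\mu_jL_\lambda e_i)_{j,i\in E_0}$ has norm less than one. Then $f_1+L_\lambda(I-B)^{-1}b$ belongs to $Y_a$ and majorizes $f$. This proves the claim.

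A positive functional on a majorizing subspace has a positive extension, by the M. Riesz–Kantorovich theorem. So $\Psi|_{Y_a}$ extends positively to $W_a$. By Lemma 4, the extension is a Radon measure $\Pi$ on $\Gamma\setminus O_a$ that integrates every element of $W_a$.

For $j\in E_a$, let $\pi_j$ be the part of $\Pi$ on the segment $(0,\ell]$ of edge $j$. In particular $\int s\,\pi_j(ds)<\infty$. Let $\rho_a$ be the rest of $\Pi$, which is tame. Since $\Psi h=0$, for $f\in Y$ we have
$$\Psi f=\Pi(f-z_ah)=\sum_{j\in E_a}\int\big(f_j(s)-f_j(0)\big)\pi_j(ds)+\rho_af-\kappa_az_a$$
with a real constant $\kappa_a$. If $\kappa_a<0$, absorb that term into $\rho_a$ as an atom. So (W) holds on $\operatorname{dom}G$.

The tail $N_a$ is unbounded. Otherwise $\Psi$ would be given by a difference of tame measures. Then (14) would give $\Psi f=\lim\Psi(\lambda R(\lambda,G)f)=0$ for all $f\in Y$, contradicting $\Psi\ne0$.

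### Step 4. The scaling condition

Write $N=N_a$, $q=p'$ and $F(t)=t^{-1}\int_0^tN$, so that $F\ge N$. For $g\ge0$, insert the nonnegative function $f=R(\lambda,A)g+L_\lambda k_\lambda g$ into (W). With (13), this gives
$$\sum_{j\in E_a}\pi_jR(\lambda,A)g\le\phi_a(\lambda)z_a(f)\le C\phi_a(\lambda)\lambda^{-1/q}\|g\|_p .$$
Put $t=1/\lambda$, so that $\phi_a(\lambda)\le CF(t)$ for small $t$. Take $g$ to be the same function on every edge of $E_a$, supported in $(0,t)$. The left side is then at least $e^{-1}\int_0^tg(s)(N(s)-N(t))\,ds$. By duality we obtain the reverse Hölder inequality
$$\int_0^tN^q\le CtF(t)^q .$$

This inequality improves itself, as in Gehring's lemma. By Hardy's inequality, $y(t)=\int_0^tF^q$ satisfies $y\le C_1ty'$ for some $C_1>1$. Since $F$ decreases, for small $s\le t$ we get
$$sF(s)^q\le y(s)\le(s/t)^{1/C_1}y(t)\le C_1(s/t)^{1/C_1}\,tF(t)^q .$$
So $F$ satisfies (I) with $\beta=(1-1/C_1)/q<1/p'$.

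It remains to compare $F$ and $N$. For $0<\varepsilon<1$,
$$F(t)\le\varepsilon F(\varepsilon t)+N(\varepsilon t)\le C\varepsilon^{1-\beta}F(t)+N(\varepsilon t).$$
For a small fixed $\varepsilon$, this gives $F(\varepsilon t)\le C'F(t)\le2C'N(\varepsilon t)$. Thus $N$ and $F$ are comparable near zero, and $N$ satisfies (I).

We have shown that $G\subset G'$, where $G'$ is defined by a Kirchhoff–Wentzell condition. By §5, $G'$ is a generator. The two operators have a common resolvent point, so $G=G'$. ∎

## 7. Examples and limits of the results

**1. The conditions in Theorem A are independent.** On one edge $[0,1]$, let $\Phi f=\int_0^1s^{\alpha-1}f(s)\,ds$ with $0<\alpha<1$, as in [BHS]. On a right half-plane, $|\Delta(\lambda)|$ is comparable to $|\lambda|^{-\alpha}$, and the kernel of $\Phi R(\lambda,A)$ is $O(|\lambda|^{-\alpha})$. So (A1) always holds, while (A2) holds exactly for $\alpha<1/2$. The condition $f(1)=0$ satisfies (A2) but not (A1).

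**2. Wentzell flows.** On one edge, impose $\int(f(0)-f(s))\,\pi(ds)=0$. For $\pi(ds)=s^{-1-\beta}ds$ with $0<\beta<1/p'$, this generates a positive flow on $L^p$. The boundary condition is not given by any finite measure.

Condition (I) is more than an integrability requirement. Let $s_n=\ell e^{-n!}$. The measures $\sum2^n\delta_{s_n}$ and $\sum n!\,\delta_{s_n}$ both define bounded functionals on $W$, and operators with positive resolvent, for every $p>1$. The first satisfies (I) for every $\beta>0$, so it gives a generator for every $p>1$. For the second, $N(t-)/N(t)$ is unbounded. By Step 4, it gives a generator for no $p>1$.

**3. The extra assumption in Theorem B is needed.** On two unit edges, impose
$$f_2(0)=0,\qquad f_1(0)=\int_0^1f_2(s)\,\frac{ds}s.$$
For $g\ge0$, the inflow into edge 1 is nonnegative and at most $\int g_2(s)(s+t)^{-1}ds$. Hilbert's inequality and Lemma 1 give a positive semigroup for every $p>1$. Its domain is not of Kirchhoff–Wentzell form: the infinite measure lies on an edge with zero inflow.

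**4. Non-positive flows for $p\ne2$.** On two edges $[0,3]$, impose $f_2(0)=0$ and $f_1(0)=\langle k,f_2\rangle$, where $k\in(W^{1,p})^*$ is supported in $[1,2]$. The inflow into edge 1 is $k*\check g_2$, restricted to $t>0$.

If convolution with $k$ is bounded on $L^p(\mathbb R)$, Lemma 1 gives generation. Conversely, for $g_1=0$ and $g_2\in C_c^\infty(0,1)$, the solution at time 2 contains all of $k*\check g_2$. So generation implies boundedness on such functions, and hence on $L^p(\mathbb R)$, because $k$ has compact support. Thus $G$ is a generator exactly when the Fourier transform of $k$ is an $L^p$-multiplier. No explicit description of these multipliers is known for $p\notin\{1,2\}$.
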